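# Analyticity, finite-time breakdown and the exact lifespan for the periodic third-order NLS with Raman scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishimoto and Tsutsumi showed that this equation is ill-posed in Sobolev spaces but locally solvable for analytic data. They asked whether the analytic solutions are global. We prove that in general they are not: every analytic profile that is not entire breaks down in finite time, for all amplitudes outside a set of Hausdorff dimension zero. Our bound on the lifespan has the sharp constant, and for explicit classes of data it is the exact blow-up time. We also show that analyticity is necessary for two-sided local solvability, and we construct global solutions near small Gaussians. The main tool is an exact linear law, valid for solutions of any size, for the Gevrey-3 radius in time.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ we consider

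$$
\partial_tu=\alpha_1\partial_x^3u+i\alpha_2\partial_x^2u+i\gamma_1|u|^2u+\gamma_2\partial_x(|u|^2u)-i\Gamma u\,\partial_x|u|^2 . \tag{1.1}
$$

The coefficients are real and, as in [1], satisfy

$$
\Gamma>0,\qquad \alpha_1\ne0,\qquad \frac{2\alpha_2}{3\alpha_1}\notin\mathbb Z. \tag{1.2}
$$

We rescale time so that $|\alpha_1|=1$. This leaves the product $\Gamma t$ unchanged. A *solution* on an interval $I$ is a distributional solution in $C(I;H^1(\mathbb T))$.

For $f=\sum f_ke^{ikx}$ and $\langle k\rangle=1+|k|$, put

$$
m(f)=\sum_k|f_k|^2,\qquad \|f\|_{r,s}=\sum_k\langle k\rangle^se^{r|k|}|f_k|,\qquad \mathcal A_r^s=\{f:\|f\|_{r,s}<\infty\}.
$$

The radius of analyticity is $r(f)=\sup\{r:f\in\mathcal A_r^0\}$. The projections $\Pi_\pm$, $\Pi_{\le d}$, $\Pi_{>d}$ restrict to $\pm k>0$, $|k|\le d$, $|k|>d$ respectively. For a solution with datum $u_0$ we always write

$$
a=\Gamma\,m(u_0)=\frac{\Gamma}{2\pi}\|u_0\|_{L^2}^2 .
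$$

### Previous results

Kishimoto and Tsutsumi [1] found that the Raman term amplifies the $k$-th mode at a rate of about $ak$, and they deduced ill-posedness in Sobolev spaces. We use three of their results.

* **(K1)** Solutions conserve $m$ [1, Lemma 2.5].
* **(K2)** A solution on an open interval is locally bounded in every $H^s$ [1, Theorem 2.2]. By the equation, it is smooth in $(t,x)$.
* **(K3)** If $r>0$ and $u_0\in\mathcal A_r^0$, a solution exists for $|t|\le c\min(1,r)\|u_0\|_{r,0}^{-2}$ [1, Proposition 4.3].

They leave open whether the solutions in (K3) are global, even for Gaussian data [1, Remark 4.5].

Their sequel [2] treats ill-posedness in Gevrey classes. The same mechanism gives sharp well-posedness criteria for other periodic Schrödinger equations and systems, due to Kondo–Okamoto [3], Kato–Kondo–Okamoto [4] and Kondo [5]. The nonexistence results in this line of work concern non-analytic data. To my knowledge, no upper bound was known for the lifespan of any analytic solution of (1.1)–(1.2), and analyticity was not known to be necessary for solvability.

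### New results

Let $\mathcal X(u)$ be the right side of (1.1). For smooth $f$, define

$$
c_0(f)=f,\qquad c_{n+1}(f)=dc_n(f)[\mathcal X(f)].
$$

These are explicit differential polynomials in $f$ and $\bar f$, and $\partial_t^nu=c_n(u)$ for every smooth solution. Define the *temporal radius* $R(f)\in[0,\infty]$ by

$$
R(f)^{-3}=\limsup_{n\to\infty}\left(\frac{\|c_n(f)\|_{0,1}}{(3n)!}\right)^{1/n}.
$$

**Theorem 1 (exact law and solvability).** *Let $u\not\equiv0$ be a solution on an open interval $I$. There are $\tau_-\le\inf I$ and $\tau_+\ge\sup I$, possibly infinite, such that*

$$
R(u(t))=a\min\{t-\tau_-,\ \tau_+-t\}\qquad(t\in I). \tag{1.3}
$$

*Every $u(t)$ is real analytic, and $u$ is determined by its value at one time. In particular, a datum in $H^1$ has a solution on a neighbourhood of $t=0$ if and only if it is real analytic.*

For analytic $u_0$, let $(-T_-,T_+)$ be the maximal interval of existence. A one-sided solution can be glued to the solution from (K3) on the other side, so Theorem 1 applies to it. Hence no $C_tH^1$ solution with datum $u_0$ exists beyond $T_+$ or $-T_-$.

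**Theorem 2 (breakdown for data of any size).** *Let $0<r=r(g)<\infty$. For all $\mu>0$ outside a set of Hausdorff dimension zero, the solution with datum $\mu g$ satisfies*

$$
\min(T_+,T_-)\le\frac ra=\frac{2\pi r}{\Gamma\mu^2\|g\|_{L^2}^2}.
$$

*If $g\in\mathcal A_r^0$, there are no exceptional amplitudes. The constant is sharp for every $g$, since $\liminf_{\mu\to0}aT_\pm\ge r$.*

For example, this applies to the periodized pulse $\sum_j\operatorname{sech}((x+2\pi j)/\lambda)$, for which $r=\pi\lambda/2$.

**Theorem 3 (exact blow-up time).** *Let $r>0$, $s\ge1$ and $0<\delta<1$. If $u_0\in\mathcal A_r^s$ and $\Pi_+u_0\notin\mathcal A_r^{s+\delta}$, then $T_+\le r/a$.*

*There are a constant $c_*>0$ and a positive function $T_*$, depending only on the equation, with the following property. If in addition*

$$
(1+r)\|u_0\|_{r,1}^{12}<c_*\,m(u_0)^5\qquad\text{or}\qquad r/a\le T_*(\|u_0\|_{r,1}), \tag{1.4}
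$$

*then*

$$
T_+=\frac{2\pi r}{\Gamma\|u_0\|_{L^2}^2},\qquad \lim_{t\uparrow T_+}\|u(t)\|_{H^{s+3/2}}=\infty .
$$

*The same statements hold backward in time, with $\Pi_-$ in place of $\Pi_+$.*

Thus forward breakdown occurs for all data in $\mathcal A_r^s$ outside a proper linear subspace. If $|(u_0)_k|\asymp\langle k\rangle^{-p}e^{-r|k|}$ with $p>2$, it occurs in both time directions.

The first condition in (1.4) holds for all small multiples of a fixed profile. The second holds for $u_0=e^{-r|D|}f$, where $D=-i\partial_x$, when $f$ has any size and $r$ is small.

**Theorem 4 (global solutions).** *Let $r>0$, $d\in\mathbb N$ and $q=(2d+1)^{3/2}e^{rd}$. Let $f=\Pi_{\le d}f$ satisfy $q^5m(f)\le c$. Then there is a solution on $\mathbb R$ with*

$$
\Pi_{\le d}u(0)=f,\qquad \sup_{t\in\mathbb R}\|\Pi_{>d}u(t)\|_{r,1}\le Cq^5m(f)^{3/2}.
$$

*The constants $c,C>0$ depend only on the equation.*

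**Corollary 5 (Gaussians).** *Let $g_k=e^{-\lambda^2k^2}$, fix $\lambda,r>0$, and let $\mu\to0^+$. The solution with datum $\mu g$ satisfies $aT_\pm\ge\frac\lambda2\sqrt{\log(1/\mu)}$. Moreover, there are global solutions with $\|u(0)-\mu g\|_{r,1}\le\mu^{3-o(1)}$.*

**What is not proved.** These results answer the general global existence question of [1] in the negative. They do not decide whether an exact Gaussian, which is entire, gives a global solution. Also, Theorem 2, unlike Theorem 3, does not identify the time direction of the breakdown.

### Method

Amplification by $e^{akt}$ suggests that a strip of width $r$ is exhausted at time $r/a$. The difficulty is that nonlinear effects need not be small near the edge of the strip.

We therefore measure time derivatives instead. Their natural size is $(3n)!$, as is known for equations of KdV type [6]. With this normalization the mixed terms in Leibniz's formula are negligible at any amplitude, which leads to (1.3).

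We then compare $R$ with $r$. One comparison uses potential theory in the amplitude, in the spirit of Pérez-Marco's work on small divisors [7]. The resonant decomposition and integration by parts in Section 4 follow [1].

We write (1.1) as $\partial_tu=Lu+N(u,u,u)$, where

$$
(Lf)_k=-i\omega(k)f_k,\qquad \omega(k)=\alpha_1k^3+\alpha_2k^2,
$$

$$
N(f,g,h)_k=\sum_{k_1-k_2+k_3=k}\nu\,f_{k_1}\overline{g_{k_2}}\,h_{k_3},\qquad \nu=i\gamma_1+i\gamma_2k+\Gamma(k_1-k_2).
$$

*Time reversal* means the map $u\mapsto\overline{u(-t,x)}$. It changes the signs of $\alpha_1$ and $\gamma_2$, preserves (1.2), and exchanges positive and negative frequencies.

## 2. The temporal and spatial radii

Put $b=1+|\alpha_2|+|\gamma_1|+|\gamma_2|+\Gamma$.

**Lemma 2.1.** *We have $c_n=\sum_{j=0}^nc_{n,j}$, where $c_{n,0}(f)=L^nf$ and*

$$
c_{n,j}(f)_k=\sum_{k_1-k_2+\dots+k_{2j+1}=k}\pi_{n,j}(k_1,\dots,k_{2j+1})\,f_{k_1}\overline{f_{k_2}}\cdots f_{k_{2j+1}} .
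$$

*With $S=b+\sum_i|k_i|$, the kernels satisfy, for $n\ge1$ and $y\ge0$,*

$$
\frac{y^{3n}}{(3n)!}|\pi_{n,j}|\le\Big(\frac{2by^2}{n}\Big)^j\frac{(yS)^{3n-2j}}{(3n-2j)!}. \tag{2.1}
$$

*Proof.* We show by induction that $|\pi_{n,j}|\le B_{n,j}S^{3n-2j}$, where $B_{n,j}=(2b)^jj!\binom nj$.

Differentiate a monomial of degree $2j+1$ along $\mathcal X$. The linear part multiplies it by a factor of modulus at most $\sum|\omega(k_i)|\le S^3$. The cubic part replaces one of the $2j+1$ factors by three. This does not decrease $S$, and it contributes a symbol bounded by $b$ times the new $S$. The induction closes because $B_{n+1,j}=B_{n,j}+2jb\,B_{n,j-1}$.

Finally, use $j!\binom nj\le n^j$ and $(3n)!/(3n-2j)!\ge n^{2j}$. ∎

Let $e_K(x)=\sum_{p=0}^{3K}x^p/p!$. For $x,x'\ge0$ we have $e_K(x+x')\le e_K(x)e_K(x')$. Uniformly in $K$, in $k$ and in bounded $y\ge0$,

$$
C^{-1}e_K(y|k|)\le\sum_{n=0}^K\frac{y^{3n}|\omega(k)|^n}{(3n)!}\le Ce^{y|k|}. \tag{2.2}
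$$

Indeed, $|\omega(k)|^{1/3}=|k|+O(1)$. Also, for $3n<p<3n+3$, the term $x^p/p!$ is at most $5x^{3n}/(3n)!$ if $x\le3n+3$, and at most $x^{3n+3}/(3n+3)!$ otherwise.

**Proposition 2.2.** *If $g$ is analytic, then $R(g)\ge r(g)$. If also $r(g)<\infty$, then $R(\mu g)=r(g)$ for all $\mu>0$ outside a set of Hausdorff dimension zero.*

*Proof.* Define $\mathcal A_0^1$-valued polynomials $\mathcal C_n(z)=\sum_jz^jc_{n,j}(g)$ for $z\in\mathbb C$. For real $\mu$ we have $c_n(\mu g)=\mu\,\mathcal C_n(\mu^2)$. If $0<y<r(g)$, then (2.1) gives

$$
\frac{y^{3n}}{(3n)!}\|\mathcal C_n(z)\|_{0,1}\le e^{by}\|g\|_{y,1}\sum_{j=0}^n\Big(\frac{2by^2|z|\,\|g\|_{y,1}^2}{n}\Big)^j .
$$

The right side is bounded uniformly in $n$ and locally uniformly in $z$. Taking $z=1$ proves the first claim.

Now let $r=r(g)<\infty$. The functions

$$
h_n(z)=\frac1n\log\frac{r^{3n}\|\mathcal C_n(z)\|_{0,1}}{(3n)!}
$$

are subharmonic and locally uniformly bounded above. Letting $y\uparrow r$ shows that $h:=\limsup h_n\le0$ on $\mathbb C$.

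Moreover, $h(0)=0$. Otherwise $\sum_n y^{3n}\|L^ng\|_{0,1}/(3n)!$ would converge for some $y>r$, and (2.2) would give $g\in\mathcal A_y^0$.

By the Brelot–Cartan theorem [8, §3.4], the upper semicontinuous regularization $h^*$ is subharmonic and equals $h$ outside a Borel polar set. Since $h^*\le0=h^*(0)$, the maximum principle gives $h^*\equiv0$. Borel polar sets have Hausdorff dimension zero, and $h(\mu^2)=0$ means exactly that $R(\mu g)=r$. ∎

**Proposition 2.3 (widening the strip).** *Let $\rho\ge0$ and $f\in C^\infty\cap\mathcal A_\rho^0$. If $R(f)>\rho$, then $r(f)>\rho$.*

*Proof.* Fix $\rho<\rho_1<R(f)$. For $y\in[\rho,\rho_1]$ and integers $K,n_0\ge1$, put

$$
Y(y)=\sum_ke_K(y|k|)|f_k|,\qquad U(y)=\sum_{n=0}^{n_0}\frac{y^{3n}}{(3n)!}\|L^nf\|_{0,0}.
$$

Both are polynomials in $y$, because $f$ is smooth.

Bound $Y$ using (2.2). For $n_0<n\le K$, substitute $L^nf=c_n(f)-\sum_{j\ge1}c_{n,j}(f)$. The terms $c_n(f)$ have a bounded sum, since $\rho_1<R(f)$. For each fixed $j\ge1$, use (2.1) together with

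$$
\sum_{j\le n\le K}\frac{(yS)^{3n-2j}}{(3n-2j)!}\le e_K(yS)\le e^{by}\prod_ie_K(y|k_i|).
$$

This gives

$$
Y(y)\le C_1\Big(U(y)+1+Y(y)\sum_{j=1}^K\big(C_1Y(y)^2/n_0\big)^j\Big), \tag{2.3}
$$

with $C_1$ independent of $K,n_0,y$. By (2.2) we may also assume $Y(\rho),U(\rho)\le C_1$.

Set $B=C_1(C_1+4)$. Choose $n_0$ so that the last term in the parentheses of (2.3) is at most $1$ whenever $Y\le B$, for every $K$. Then choose $\rho_2\in(\rho,\rho_1]$ with $U(\rho_2)\le C_1+1$.

On $[\rho,\rho_2]$, the bound $Y\le B$ now implies $Y\le C_1(C_1+3)<B$. By continuity, $Y(\rho_2)\le B$. Letting $K\to\infty$ gives $\|f\|_{\rho_2,0}\le B$. ∎

The proof is uniform in the following sense. For $\rho=0$, the same $\rho_2$ and $B$ serve for any bounded subset of $C^\infty$ on which $\sum_n\rho_1^{3n}\|c_n(f)\|_{0,1}/(3n)!$ is bounded.

## 3. Proof of Theorem 1

Fix $[t_0,t_1]\subset I$ and a Lipschitz weight $\phi\ge0$ on this interval. Constants may depend on $u$, $\phi$ and the fixed parameters below, but never on $n$. Define

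$$
[w]_{n,s}=\frac1{(3n)!}\sum_k\langle k\rangle^s\sup_{t_0\le t\le t_1}\phi(t)^{3n}|w_k(t)|,
$$

$$
M_n=[\partial_t^nu]_{n,1},\qquad \ell(\phi)=\limsup_{n\to\infty}M_n^{1/n}.
$$

Each $M_n$ is finite by (K2). If $\ell(\phi)\le1$, then $R(u(t))\ge\phi(t)$ on $[t_0,t_1]$.

For a set $\Omega$ of pairs $(t,k)$, let $M_n(\Omega)$ denote $M_n$ with the suprema restricted to $\Omega$. This is subadditive in $\Omega$. We will split according to the size of

$$
\xi=\frac{\phi(t)|k|}{3n}.
$$

### 3.1. The Leibniz terms

For $n\ge1$, let $F_n$ be the sum of those terms of $\partial_t^nN(u,u,u)$ in which no factor carries all $n$ derivatives. We have $|\nu|\le C\prod\langle k_i\rangle$ and $\binom{3n}{3n_1,3n_2,3n_3}\ge\binom n{n_1,n_2,n_3}^3$. Hence

$$
[F_n]_{n,0}\le C\Sigma_n,\qquad[\partial_t^nN(u,u,u)]_{n,0}\le C(M_n+\Sigma_n), \tag{3.1}
$$

where $\Sigma_n=\Sigma_n(M)$ and

$$
\Sigma_n(x)=\sum_{\substack{n_1+n_2+n_3=n\\ n_1,n_2,n_3<n}}\binom n{n_1,n_2,n_3}^{-2}x_{n_1}x_{n_2}x_{n_3}.
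$$

There is a universal sequence $\epsilon_n\to0$ such that

$$
0\le x_j\le A2^j\ \ (j<n)\quad\Longrightarrow\quad\Sigma_n(x)\le\epsilon_nA^2\max_{j<n}x_j. \tag{3.2}
$$

To see this, let $p$ be the sum of the two smaller indices. Then $1\le p\le2n/3$, and the multinomial coefficient is at least $(n/p)^p$. So we may take

$$
\epsilon_n=3\sum_{1\le p\le2n/3}(p+1)2^p(p/n)^{2p}.
$$

The summands are bounded by $(p+1)(8/9)^p$, so $\epsilon_n\to0$ by dominated convergence.

Next use the identity $\partial_t^{n+1}u=L\partial_t^nu+\partial_t^nN(u,u,u)$. For fixed $\theta$ and all large $n$, it gives

$$
M_n(\xi\le\theta)\le\theta M_{n-1}+\Sigma_{n-1}\qquad(0<\theta<1), \tag{3.3}
$$

$$
M_n(\xi\ge\theta)\le\theta^{-1}M_{n+1}+Cn^{-2}(M_n+\Sigma_n)\qquad(\theta>1). \tag{3.4}
$$

For (3.3), apply the identity at order $n-1$. On $\{\xi\le\theta\}$ we have $\phi^3|\omega(k)|\le(3n\theta+C)^3$ and $\phi^3\langle k\rangle\le Cn$. By (3.1), the resulting bound is $(\theta^3+o(1))M_{n-1}+Cn^{-2}\Sigma_{n-1}$.

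For (3.4), divide the identity by $\omega(k)$. On $\{\xi\ge\theta\}$ we have $\phi^3|\omega(k)|\ge(3n\theta-C)^3$ and $\langle k\rangle/|\omega(k)|\le Cn^{-2}$.

### 3.2. The linearized equation

Say that a time-dependent real-linear operator

$$
(\mathcal Tw)_k=\sum_l\big(\mathcal T^+_{kl}w_l+\mathcal T^-_{kl}\overline{w_l}\big)
$$

has *order $d$* if $|\mathcal T^\pm_{kl}(t)|\le C_p\langle l\rangle^d\langle k\mp l\rangle^{-p}$ for every $p$, uniformly in $t$. Orders add under composition. Such an operator satisfies $[\mathcal Tw]_{n,s}\le C_s[w]_{n,s+d}$.

Let $w=\partial_t^nu$ with $n\ge1$, and let $\beta=\Gamma+2i\gamma_2$. The mean of $|u|^2$ is the constant $m=m(u)$. Differentiating (1.1) gives

$$
w_t=(L+\beta mD)w+Vw+V_0w+F_n,
$$

where $V_0$ has order $0$ and

$$
Vw=\beta(|u|^2-m)Dw+(\Gamma+i\gamma_2)u^2D\bar w .
$$

The operator $V$ has order $1$, and $V^+_{kk}=0$.

There is $l_0$ such that $|\omega(k)\mp\omega(l)|\ge cl^2$ on the set

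$$
|l|\ge l_0,\qquad |k\mp l|\le|l|^{1/2},\qquad k\ne l\ \text{ for the upper sign}. \tag{3.5}
$$

For the upper sign, $\omega(k)-\omega(l)=(k-l)(3\alpha_1l^2+O(|l|^{3/2}))$. For the lower sign, put $j=k+l$. Then

$$
\omega(k)+\omega(l)=\omega(j)-kl(3\alpha_1j+2\alpha_2),
$$

where $\omega(j)=O(|l|^{3/2})$ and the last factor is bounded away from zero by (1.2).

Define $B^\pm_{kl}=iV^\pm_{kl}/(\omega(k)\mp\omega(l))$ on (3.5), and $B^\pm_{kl}=0$ elsewhere. Then $B$ and $\partial_tB$ have order $-1$. The kernel of $BL-LB$ equals $-V^\pm_{kl}$ on (3.5) and vanishes elsewhere. The remaining nonzero entries of $V$ satisfy $\langle l\rangle\le C\langle k\mp l\rangle^2$. Thus $BL-LB+V$ has order $0$.

It follows that $v=w+Bw$ satisfies

$$
v_t=(L+\beta mD)v+f,\qquad f=Ew+(1+B)F_n, \tag{3.6}
$$

with $E$ of order $0$ and independent of $n$. The symbol of $L+\beta mD$ has real part exactly $ak$.

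Call an endpoint $t_i$ *admissible* if $\phi(t_i)=0$ or $\phi(t_i)<R(u(t_i))$.

**Lemma 3.1.** *Let $a'>0$, and assume one of the following.*

1. *The weight $\phi$ is $a'$-Lipschitz, both endpoints are admissible, and $\Omega=\{\xi\ge\theta\}$ with $\theta>a'/a$.*
2. *The weight is $\phi=\max\{\rho-a'(t-t_0),\rho_*\}$ with $\rho_*>0$, the endpoint $t_0$ is admissible, and $\Omega=\{\phi(t)>\rho_*,\ \eta\le\xi\le\theta\}$ with $0<\eta<\theta<a'/a$.*

*Then $M_n(\Omega)\le C+o(1)M_n+C\Sigma_n$ as $n\to\infty$.*

*Proof.* On $\Omega$ we have $|k|\ge cn$. Put $\kappa=|a-a'/\theta|>0$. Let $\sigma=\operatorname{sign}k$ in case 1 and $\sigma=-1$ in case 2. For $(t,k)\in\Omega$, $h\ge0$ and $t+\sigma h\in[t_0,t_1]$, we have

$$
\frac{\phi(t+\sigma h)}{\phi(t)}\ge1-\frac{a'|k|h}{3n\theta}\quad\text{(case 1)},\qquad
\frac{\phi(t+\sigma h)}{\phi(t)}\ge1+\frac{a'|k|h}{3n\theta}\quad\text{(case 2)}.
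$$

Fix $H>0$. In both cases, if $h\le H/|k|$ and $n$ is large depending on $H$, then

$$
\phi(t)^{3n}e^{-\sigma akh}\le2e^{-\kappa|k|h}\phi(t+\sigma h)^{3n}.
$$

Integrate (3.6) from $t$ in the direction $\sigma$ for time $H/|k|$, stopping earlier if an endpoint is reached. This gives

$$
\phi(t)^{3n}|v_k(t)|\le2e^{-\kappa H}\sup\phi^{3n}|v_k|+2\sum_{t_i\ \mathrm{admissible}}\phi(t_i)^{3n}|v_k(t_i)|+\frac{2}{\kappa|k|}\sup\phi^{3n}|f_k|.
$$

Multiply by $\langle k\rangle/(3n)!$ and sum over $|k|\ge cn$. The first term contributes at most $Ce^{-\kappa H}M_n$. The endpoint terms contribute at most $C$, by admissibility. The last term contributes at most

$$
Cn^{-1}[Ew]_{n,1}+C[F_n]_{n,0}\le Cn^{-1}M_n+C\Sigma_n .
$$

Replacing $v$ by $w$ on these frequencies costs at most $Cn^{-1}[Bw]_{n,2}\le Cn^{-1}M_n$. None of these constants depends on $H$, and $H$ is arbitrary. ∎

### 3.3. A minimum principle

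**Proposition 3.2.** *If $\phi$ is $a'$-Lipschitz with $0<a'<a$, and both endpoints are admissible, then $\ell(\phi)\le1$.*

*Proof.* Choose $a'/a<\theta<\vartheta<1$. By (3.3) and Lemma 3.1, the sequence $x_n=M_n$ satisfies

$$
x_n\le C+\vartheta x_{n-1}+C\big(\Sigma_n(x)+\Sigma_{n-1}(x)\big)\qquad(n\ge n_0). \tag{3.7}
$$

For every $q\ge1$, the sequence $x_n=q^{-n}M_n$ satisfies (3.7) with the same constants.

We first show that $\ell=\ell(\phi)$ is finite. Set $A=\max\{M_0,2C/(1-\vartheta)\}$. By (3.2) there is $n_1$, independent of $q$, with this property: if $n\ge n_1$ and $x_j\le A$ for all $j<n$, then

$$
x_n\le C+\tfrac{1+\vartheta}2A\le A .
$$

Choose $q$ so large that $x_j\le A$ for all $j<n_1$. Induction gives $\ell\le q$.

Suppose now that $\ell>1$, and choose instead $\max(1,\ell/2)<q<\ell$. Then $x_j\le A'2^j$ for some $A'$ and all $j$. By (3.2) and (3.7),

$$
x_n\le C+\tfrac{1+\vartheta}2\max_{j<n}x_j
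$$

for all large $n$. So $(x_n)$ is bounded and $\ell\le q$, a contradiction. ∎

Write $R(t)=R(u(t))$. Apply the proposition to

$$
\phi=\min\{\rho_0+a'(t-t_0),\ \rho_1+a'(t_1-t)\},
$$

where $\rho_i=0$ or $0<\rho_i<R(t_i)$. Letting $a'\uparrow a$ and $\rho_i\to R(t_i)$ gives

$$
R(t)\ge\min\{R(t_0)+a(t-t_0),\ R(t_1)+a(t_1-t)\}. \tag{3.8}
$$

We can also apply it on a slightly larger interval, with $\rho_0=\rho_1=0$. This gives a constant weight $\rho_*>0$ such that, on $[t_0,t_1]$,

$$
\ell(\rho_*)\le\tfrac18,\qquad\text{and hence}\qquad R(t)\ge2\rho_* . \tag{3.9}
$$

### 3.4. A Lipschitz bound

**Proposition 3.3.** *We have $R(t_1)\ge R(t_0)-a(t_1-t_0)$.*

*Proof.* Fix $a'>a$. Choose $1<\theta<a'/a$ and $\eta>0$ such that $\vartheta:=\theta^{-1}+2\eta<1$. For $0\le\rho<R(t_0)$, let

$$
\phi_\rho=\max\{\rho-a'(t-t_0),\ \rho_*\}.
$$

By (3.9), the endpoint $t_0$ is admissible, $\ell(\phi_\rho)$ is finite, and $\ell(\phi_0)\le1$. The function $\rho\mapsto\ell(\phi_\rho)$ is continuous, because $|\log\phi_\rho-\log\phi_{\rho'}|\le|\rho-\rho'|/\rho_*$.

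The times at which $\phi_\rho=\rho_*$ contribute $O(1)$ to $M_n$, again by (3.9). At the other times use (3.3) for $\xi\le\eta$, (3.4) for $\xi\ge\theta$, and Lemma 3.1 in between. For large $n$ we obtain

$$
M_n\le C+\eta M_{n-1}+\theta^{-1}M_{n+1}+o(1)M_n+C(\Sigma_n+\Sigma_{n-1}).
$$

Suppose $\ell(\phi_\rho)<\min(2,1/\vartheta)$. By (3.2), the numbers $M_n^*=\max_{j\le n}M_j$ satisfy $M_n^*\le C'+\vartheta M_{n+1}^*$ for all $n$. Iterate this inequality, noting that $\vartheta^iM^*_{n+i}\to0$ as $i\to\infty$. We get $M_n^*\le C'/(1-\vartheta)$, so $\ell(\phi_\rho)\le1$.

Thus $\ell(\phi_\rho)$ never lies in the interval $(1,\min(2,1/\vartheta))$. By continuity, $\ell(\phi_\rho)\le1$ for every $\rho<R(t_0)$. Let $\rho\uparrow R(t_0)$ and $a'\downarrow a$. ∎

### 3.5. Conclusion

By Proposition 3.3, $R(t)+at$ is nondecreasing. By time reversal, $R(t)-at$ is nonincreasing. Define

$$
a\tau_+=\lim_{t\uparrow\sup I}(R(t)+at),\qquad -a\tau_-=\lim_{t\downarrow\inf I}(R(t)-at).
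$$

Since $R\ge0$, we have $\tau_+\ge\sup I$ and $\tau_-\le\inf I$. Monotonicity gives "$\le$" in (1.3). Letting $t_0,t_1$ tend to the ends of $I$ in (3.8) gives "$\ge$".

By (3.9) and the uniform version of Proposition 2.3, on each compact subinterval $u$ is bounded in $\mathcal A_\rho^0$ for some $\rho>0$. In particular, $u(t)$ is analytic.

Finally, suppose two solutions agree at some time, say $t=0$. Duhamel's formula for their difference $w$ gives, near $t=0$,

$$
\|w(t)\|_{y',0}\le\frac C{y-y'}\Big|\int_0^t\|w(t')\|_{y,0}\,dt'\Big|\qquad(0\le y'<y\le\rho).
$$

Iterating with $n$ equal steps in $y$ yields $\|w(t)\|_{0,0}\le C(Cn|t|/\rho)^n/n!$. This tends to zero for small $|t|$. The set of times at which the solutions agree is therefore open and closed. Together with (K3), this proves Theorem 1. ∎

## 4. Existence with the sharp loss of radius

### 4.1. A normal form

Separate the terms of $N$ with $k_1=k_2$ or $k_3=k_2$, and call the remainder $N^*$. Then (1.1) is the case $\chi=1$ of

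$$
\dot u_k=(-i\omega(k)+\Theta_k)u_k+\chi N_k^*, \tag{4.1}
$$

where

$$
\Theta_k=\Gamma(mk-P)+i(\gamma_1+\gamma_2k)(2m-|u_k|^2),\qquad m=m(u),\qquad P=\sum_ll|u_l|^2 .
$$

We allow $0\le\chi\le1$. We also allow Galerkin truncations, in which (4.1) holds for $|k|\le\Lambda$ and the other modes vanish. All estimates below are uniform in $\chi$ and $\Lambda$.

These systems conserve $m$, because $\operatorname{Re}\int\bar u\,N(u,u,u)\,dx=0$ and $\sum_k\operatorname{Re}\Theta_k|u_k|^2=0$. In particular, the truncated systems have global solutions.

Let $k^*$ and $k_*$ be the largest and smallest of $\langle k_1\rangle,\langle k_2\rangle,\langle k_3\rangle$. The resonance function is

$$
\Phi=\omega(k)-\omega(k_1)+\omega(k_2)-\omega(k_3)=(k_1-k_2)(k_3-k_2)\big(3\alpha_1(k_1+k_3)+2\alpha_2\big).
$$

On the terms of $N^*$ we claim that

$$
|\nu|\le Ck^*,\qquad|\nu/\Phi|\le Ck_*/k^*. \tag{4.2}
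$$

The first bound is clear. For the second, relabel $k_1,-k_2,k_3$ as $x_1,x_2,x_3$ in order of decreasing modulus. By (1.2),

$$
|\Phi|\ge c\prod_{i<j}\langle x_i+x_j\rangle\ge c\langle x_1+x_3\rangle\langle x_1-x_3\rangle .
$$

One of the last two factors is at least $k^*$, and the other is at least $k^*/k_*$. This proves (4.2).

For an integer $K\ge0$, define

$$
G_k=\chi\sum_{k^*>K}\frac{\nu}{i\Phi}\,u_{k_1}\overline{u_{k_2}}\,u_{k_3},\qquad z=u-G,
$$

where the sum runs over the terms of $N_k^*$. Differentiation gives

$$
\dot z_k=(-i\omega(k)+\Theta_k)z_k+Q_k,\qquad Q=\Theta G+\chi N^*_{\le K}-G' . \tag{4.3}
$$

Here $N^*_{\le K}$ consists of the terms with $k^*\le K$. The expression $G'$ is the sum of the three terms obtained from $G$ by replacing one factor $u$ by $\mathcal N=\partial_tu-Lu$.

We use the weights $\varpi(x)=x^s\min(x,A)^\delta$, where $s\ge1$, $0\le\delta<1$ and $A\ge1$. Write $\|f\|_{y,\varpi}=\sum\varpi(\langle k\rangle)e^{y|k|}|f_k|$. For $y\ge0$ and $X=\|u\|_{y,1}$, we have

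$$
\|\langle D\rangle G\|_{y,\varpi}+(1+K)\|G\|_{y,\varpi}\le CX^2\|u\|_{y,\varpi}, \tag{4.4}
$$

$$
\|Q\|_{y,\varpi}\le C(X^4+KX^2)\|u\|_{y,\varpi}, \tag{4.5}
$$

with $C$ independent of $y,A,K$.

To prove these, note that $e^{y|k|}\le\prod e^{y|k_i|}$ and $\langle k\rangle\le3k^*$. Also $\varpi(x)/x$ is nondecreasing and $\varpi(3x)\le C\varpi(x)$. With (4.2), this gives (4.4), the required bound on $N^*_{\le K}$, and

$$
\|\langle D\rangle^{-1}\mathcal N\|_{y,\varpi}\le CX^2\|u\|_{y,\varpi},\qquad\|\mathcal N\|_{y,0}\le CX^3. \tag{4.6}
$$

Since $|\Theta_k|\le C\langle k\rangle X^2$, the term $\Theta G$ is controlled by (4.4).

In $G'$, the weighted symbol is at most $C\varpi(k^*)k_*/k^*$. If $\mathcal N$ carries the largest frequency, use the first bound in (4.6) and put $k_*$ on another factor. Otherwise use $k_*/k^*\le1$ and the second bound. This proves (4.5).

Put $J(t)=\exp(-\Gamma\int_0^tP)$. The propagator of (4.3) from time $t'$ to time $t$ has modulus

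$$
e^{ak(t-t')}J(t)/J(t').
$$

We will combine this with

$$
e^{(r-at)|k|}e^{ak(t-t')}\le e^{(r-at')|k|}\qquad(t'\le t). \tag{4.7}
$$

### 4.2. The lower bound for the lifespan

**Proposition 4.1.** *Let $0\ne u_0\in\mathcal A_r^s$, with $r>0$ and $s\ge1$. There is $t_*\in(0,r/a]$ such that $T_+\ge t_*$, the solution extends continuously to $[0,t_*]$ in $\mathcal A_0^0$, and*

$$
\sup_{0\le t\le t_*}\|u(t)\|_{r-at,s}<\infty . \tag{4.8}
$$

*Under either condition in (1.4), one may take $t_*=r/a$.*

*Proof.* We first prove bounds for a truncated system with $\chi=1$. Until the last step, $u_0$ and $a$ refer to its own datum. Put $X(t)=\|u(t)\|_{r-at,1}$ for $0\le t\le r/a$.

*Arbitrary data.* Let $X_0\ge X(0)$, and assume $X\le10X_0$ on $[0,t]$. By (4.4) we can choose $K=K(X_0)$ so that $\|G\|_{r-at,1}\le X(t)/2$. Since $|P|\le X^2$, we have $1/2\le J\le2$ for a time depending only on $X_0$. Then (4.3), (4.5) and (4.7) give

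$$
X(t)\le6X_0+C(X_0)\,t .
$$

By continuity, $X\le10X_0$ up to time $\min\{r/a,T_*(X_0)\}$, for some $T_*(X_0)>0$.

*Small data.* Take $K=0$. Put $\varepsilon=m(u_0)^{1/2}$ and $q=\|u_0\|_{r,1}/\varepsilon\ge1$. The first condition in (1.4) reads $(1+r)q^{12}\varepsilon^2<c_*$. Assume that on $[0,t]$

$$
X\le4q^2\varepsilon,\qquad(4q)^{-1}\le J\le4q. \tag{4.9}
$$

These inequalities are strict at time zero. Since $t\le r/(\Gamma\varepsilon^2)$, estimates (4.3)–(4.7) give

$$
\begin{aligned}
\sum_k\langle k\rangle e^{(r-at)|k|}\Big||u_k(t)|-J(t)e^{akt}|u_k(0)|\Big|
&\le C(q^2\varepsilon)^3+Cq(q\varepsilon)^3+Cq^2t\,(q^2\varepsilon)^5\\
&\le C(1+r)q^{12}\varepsilon^3\le\varepsilon/2,
\end{aligned}\tag{4.10}
$$

provided $c_*$ is small.

We now use mass conservation to control $J$. Let $Z(t)=m(e^{atD}u_0)^{1/2}$. Then $Z(\pm t)\le q\varepsilon$, and $\varepsilon^2\le Z(t)Z(-t)$ by Cauchy–Schwarz. Hence $\varepsilon/q\le Z(t)\le q\varepsilon$.

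Since $m(u(t))=\varepsilon^2$, (4.10) implies $|\varepsilon-J(t)Z(t)|\le\varepsilon/2$. Therefore

$$
(2q)^{-1}\le J(t)\le\tfrac32q,\qquad X(t)\le J(t)q\varepsilon+\varepsilon/2\le2q^2\varepsilon .
$$

This strictly improves (4.9), which thus holds up to time $r/a$.

*Higher norms.* On any interval where $X$ is bounded, so are $J$ and $J^{-1}$. Choose $K$ so that $\|G\|_{r-at,s}\le\frac12\|u\|_{r-at,s}$. Then (4.3), (4.5), (4.7) and Gronwall's inequality give (4.8), uniformly in $\Lambda$.

*Removing the truncation.* Apply these bounds to the data $\Pi_{\le\Lambda}u_0$, with $X_0=\|u_0\|_{r,1}$. Their constants satisfy $a_\Lambda\le a$, and the strict smallness condition persists for large $\Lambda$. So (4.8) holds uniformly with the original $a$.

Each Fourier coefficient is uniformly Lipschitz in time. By Arzelà–Ascoli, a subsequence converges in $C([0,t_*];\mathcal A_0^0)$, and in every Sobolev norm locally uniformly on $[0,t_*)$. The limit solves (1.1) and satisfies (4.8) by Fatou's lemma. By Theorem 1 it is the solution with datum $u_0$. ∎

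### 4.3. Transporting regularity back to the datum

**Lemma 4.2.** *In the setting of Proposition 4.1, let $0<\delta<1$. If $u(t_*)\in\mathcal A_{r-at_*}^{s+\delta}$, then $\Pi_+u_0\in\mathcal A_r^{s+\delta}$.*

*Proof.* Take $K=0$ and $\varpi(x)=x^s\min(x,A)^\delta$. All constants below are independent of $A$. By (4.4), (4.5) and (4.8),

$$
\|G(t)\|_{r-at,s+1}+\|Q(t)\|_{r-at,s}\le C. \tag{4.11}
$$

Each $z_k$ is continuous on $[0,t_*]$, so the integral form of (4.3) holds up to $t_*$. Let $Y_+(t)$ and $Y_-(t)$ be the contributions of $k>0$ and $k\le0$ to $\|z(t)\|_{r-at,\varpi}$. For each $A$, both are bounded functions of $t$.

For $k\le0$, inequality (4.7) holds with the extra factor $e^{-2a|k|(t-t')}$ on the right. Also $\langle k\rangle^\delta e^{-2a|k|h}\le Ch^{-\delta}$ for $0<h\le t_*$. Integrating forward and using (4.11), we get

$$
Y_-(t)\le Ct^{-\delta}+C\int_0^t(t-t')^{-\delta}\,dt'\le Ct^{-\delta}.
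$$

For $k>0$, (4.7) is an identity for all $t,t'$. We may therefore integrate backward from $t_*$. The hypothesis, (4.5) and (4.11) give

$$
Y_+(t)\le C+C\int_t^{t_*}\big(Y_+(t')+Y_-(t')\big)\,dt' .
$$

Since $\delta<1$, Gronwall's inequality yields $Y_+(0)\le C$. Let $A\to\infty$ and use (4.11) at $t=0$. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** At $t=0$, Theorem 1 gives

$$
a\min(T_+,T_-)\le R(\mu g).
$$

By Proposition 2.2, $R(\mu g)=r$ outside a set of amplitudes of Hausdorff dimension zero. If $g\in\mathcal A_r^0$, Proposition 2.3 excludes $R(\mu g)>r$ for every $\mu>0$.

For sharpness, fix $0<y<r$. Then $g\in\mathcal A_y^1$, and for small $\mu$ the datum $\mu g$ satisfies the first condition in (1.4) with radius $y$. Proposition 4.1 and time reversal give $aT_\pm\ge y$. ∎

**Proof of Theorem 3.** Suppose that $T_+>r/a$, and apply Theorem 1 on $(-T_-,T_+)$. Then $a\tau_+>r$. By Proposition 2.2, we also have $-a\tau_-\ge R(u_0)\ge r$. For the time $t_*>0$ of Proposition 4.1, the law (1.3) gives

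$$
R(u(t_*))\ge\min\{r+at_*,\ a\tau_+-at_*\}>r-at_* .
$$

The function $u(t_*)$ is smooth, and it belongs to $\mathcal A^0_{r-at_*}$ by (4.8). Proposition 2.3 gives $r(u(t_*))>r-at_*$. In particular $u(t_*)\in\mathcal A^{s+\delta}_{r-at_*}$. Lemma 4.2 now contradicts the assumption on $\Pi_+u_0$. Hence $T_+\le r/a$.

Under (1.4) we may take $t_*=r/a$, so $T_+=r/a$. By Lemma 4.2, the limit $u(T_+)$ does not belong to $\mathcal A_0^{s+\delta}$. Fatou's lemma gives $\|u(t)\|_{0,s+\delta}\to\infty$ as $t\uparrow T_+$. Since $H^{s+3/2}$ embeds in $\mathcal A_0^{s+\delta}$, the Sobolev norm diverges too.

The backward statements follow by time reversal. ∎

## 6. Global solutions and Gaussians

**Proof of Theorem 4.** We may assume $\varepsilon=m(f)^{1/2}>0$. Fix $T>0$ and an integer $\Lambda>d$. Solve the truncated system (4.1) with datum $f+\zeta$, where $\zeta$ has frequencies $d<|k|\le\Lambda$. Define the continuous functions

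$$
W(\chi,\zeta)=\max_{|t|\le T}\|\Pi_{>d}u(t)\|_{r,1},\qquad
\mathcal F(\chi,\zeta)=\big(u_k(T\operatorname{sign}k)\big)_{d<|k|\le\Lambda}.
$$

The set $\mathcal O=\{W<\varepsilon/2\}$ is bounded and relatively open in $[0,1]\times\mathbb C^{2(\Lambda-d)}$.

Consider a zero of $\mathcal F$ with $W\le\varepsilon/2$. On $[-T,T]$ we have

$$
\varepsilon^2\le m\le\tfrac54\varepsilon^2,\qquad|P|\le dm+\tfrac14\varepsilon^2,\qquad\|u\|_{r,1}\le2q\varepsilon .
$$

Hence $\operatorname{sign}(k)\operatorname{Re}\Theta_k\ge\Gamma\varepsilon^2/2$ for $|k|>d$. Integrate (4.3), with $K=0$, from the time $T_k=T\operatorname{sign}k$ at which $u_k$ vanishes:

$$
|z_k(t)|\le|G_k(T_k)|+\Big|\int_t^{T_k}e^{-\Gamma\varepsilon^2|t'-t|/2}|Q_k(t')|\,dt'\Big| .
$$

By (4.4) and (4.5),

$$
W\le Cq^5\varepsilon^3 . \tag{6.1}
$$

If $c$ is small, this is less than $\varepsilon/2$. So $\mathcal F$ has no zero on the relative boundary of $\mathcal O$.

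For $\chi=0$, the component $\mathcal F_k$ is $\zeta_k$ times a smooth nonvanishing function. The only zero is $\zeta=0$. It lies in $\mathcal O$ and is nondegenerate. By homotopy invariance of the Brouwer degree on the slices of $\mathcal O$, there is also a zero in $\mathcal O$ with $\chi=1$.

Now let $T=\Lambda\to\infty$. The resulting solutions are bounded in $\mathcal A_r^1$ and satisfy (6.1). By Arzelà–Ascoli, a subsequence converges in every Sobolev norm, locally uniformly in time. Its limit is the required solution on $\mathbb R$. ∎

**Proof of Corollary 5.** For every $y\ge0$ we have $\|g\|_{y,1}\le C_\lambda e^{y^2/(2\lambda^2)}$. With $y=\frac\lambda2\sqrt{\log(1/\mu)}$, this gives

$$
(1+y)\frac{\|\mu g\|_{y,1}^{12}}{m(\mu g)^5}\le C_\lambda(1+y)\mu^{1/2}\longrightarrow0 .
$$

Proposition 4.1 and time reversal give $aT_\pm\ge y$.

For the second claim, take $d=\lceil\lambda^{-1}\sqrt{2\log(1/\mu)}\,\rceil$ and $f=\mu\,\Pi_{\le d}g$ in Theorem 4. Then $q=\mu^{-o(1)}$ and $\|\mu\,\Pi_{>d}g\|_{r,1}\le\mu^{3-o(1)}$, which gives the stated bound. ∎
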